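\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\title[Singular curves of canonical Fano $3$-folds]
{On the number of singular curves of canonical Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a canonical Fano $3$-fold of odd Gorenstein index is singular along at most $15$ curves, and we classify those with exactly $15$. For even index we obtain the bound $29$, which we do not claim to be optimal. The proof combines a Kawamata--Miyaoka type inequality with a count of the singular curves of fractional degree in terms of Reid's basket.
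\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$, and our terminology is that of \cite{KM}.

By a \emph{canonical Fano variety} we mean a projective variety $X$ with canonical singularities such that $-K_X$ is ample. In dimension $3$, canonical singularities differ from terminal ones in that they need not be isolated. We call a $1$-dimensional irreducible component of $\Sing(X)$ a \emph{singular curve}, and write $s(X)$ for the number of singular curves. We ask how large $s(X)$ can be for a canonical Fano $3$-fold.

The corresponding question for singular points has been studied extensively. For log del Pezzo surfaces of Picard number $1$, Keel and McKernan \cite{KeM} obtained a bound from the orbifold Bogomolov--Miyaoka inequality, and Belousov \cite{Bel} found the optimal bound $4$. For terminal Gorenstein Fano $3$-folds there are bounds by Namikawa \cite{Nam} and Prokhorov \cite{Pro17}. For curves, the classical example is the Igusa quartic, which has $15$ double lines. A formula of Jiang, Liu and Liu \cite{JLL} bounds the \emph{sum of the anticanonical degrees} of the singular curves. If $X$ is Gorenstein, this bounds their number too. In general a curve may have degree as small as $1/r_X$, where $r_X$ is the Gorenstein index, and one only gets $s(X)<16r_X$. We remove the dependence on $r_X$, and we find the optimal bound and all extremal varieties when $r_X$ is odd. No assumption is made on the Picard number or on $\mathbb Q$-factoriality.

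\begin{thm}\label{thm.main}
Let $X$ be a canonical Fano $3$-fold. Assume that $r_X$ is odd or, more generally, that no singular curve $C$ satisfies $-K_X\cdot C=\frac12$. Then $s(X)\leq 15$. Moreover, $s(X)=15$ if and only if $X$ is one of the following:
\begin{enumerate}
\item a double cover of $\mathbb P^3$ branched along six planes, such that no line lies on three of them and no point lies on all six;
\item a double cover of a quadric $Q\subset\mathbb P^4$ of rank $4$, branched along three distinct planes from each of the two families and a smooth hyperplane section;
\item the Igusa quartic
$\{\sum_{i=0}^5x_i=4\sum_{i=0}^5x_i^4-(\sum_{i=0}^5x_i^2)^2=0\}\subset\mathbb P^5$.
\end{enumerate}
\end{thm}

The main point is that every singular curve whose degree is not in $\frac12\mathbb Z$ can be accounted for by a prime factor of an index in Reid's basket, and that no prime factor is needed twice (Theorem~\ref{thm.count}). The Riemann--Roch formula and a Kawamata--Miyaoka type inequality then leave room for at most $15$ curves. Curves of degree exactly $\frac12$ escape this argument. When they are present we fall short of an optimal bound, and prove the following.

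\begin{thm}\label{thm.general}
Let $X$ be a non-Gorenstein canonical Fano $3$-fold, and let $h(X)$ be the number of singular curves $C$ with $-K_X\cdot C=\frac12$. Then
\[
s(X)<15+\frac{h(X)}2.
\]
Every canonical Fano $3$-fold satisfies $s(X)\leq 29$.
\end{thm}

\section{Preliminaries}

Let $X$ be a canonical Fano $3$-fold. We write $H\coloneqq -K_X$, and $r_X$ denotes the least positive integer such that $r_XH$ is Cartier. We call $X$ \emph{Gorenstein} if $r_X=1$. The \emph{degree} of a curve $C\subset X$ is $d_C\coloneqq H\cdot C\in\frac1{r_X}\mathbb Z_{>0}$.

\subsection{Terminalizations and Reid's basket}\label{subsec.basket}

We fix a \emph{terminalization} $f\colon Y\to X$, that is, a projective birational morphism from a $\mathbb Q$-factorial terminal $3$-fold with $K_Y=f^*K_X$ \cite[Theorems~6.23 and~6.25]{KM}. The singularities of $Y$ are isolated. Let $\mathcal P$ be the set of non-Gorenstein points of $Y$, and let $r_P$ be the index of $P\in\mathcal P$. Then $r_X$ is the least common multiple of the $r_P$. At a terminal $3$-fold point of index $r$, the group of $\mathbb Q$-Cartier Weil divisors modulo Cartier divisors is cyclic of order $r$ \cite[Corollary~5.2]{Kaw}. Hence there is a homomorphism
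\begin{equation}\label{eq.theta}
\theta\colon\{\text{Weil divisors on }Y\}\longrightarrow\bigoplus_{P\in\mathcal P}\mathbb Z/r_P
\end{equation}
whose kernel is the group of Cartier divisors.

Let $\mathcal R_X$ be the list of indices in Reid's basket of $Y$, with multiplicities \cite[(10.2)]{Reid87}. Each $P\in\mathcal P$ contributes at least one entry equal to $r_P$, so
\begin{equation}\label{eq.beta}
\beta(X)\coloneqq\sum_{r\in\mathcal R_X}\Big(r-\frac1r\Big)\geq\sum_{P\in\mathcal P}\Big(r_P-\frac1{r_P}\Big).
\end{equation}

\subsection{Singular curves and the Riemann--Roch formula}

Near a general point of a singular curve $C$, the variety $X$ is the product of a disc and a Du Val singularity, whose type is called the \emph{type} of $C$. If this Du Val singularity has Milnor number $m_C$ and local fundamental group of order $g_C$, we put $\lambda_C\coloneqq m_C+1-1/g_C$. Thus
\begin{equation}\label{eq.lambda}
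\lambda_C=\frac32\ \text{ for type }\mathsf A_1,\qquad \lambda_C\geq\frac83\ \text{ for every other type}.
\end{equation}
We denote by $\hat c_2(X)$ the orbifold second Chern class of the tangent sheaf $\mathcal T_X$.

\begin{thm}[Reid; Jiang--Liu--Liu]\label{thm.RR}
For a canonical Fano $3$-fold $X$,
\begin{equation}\label{eq.24}
\hat c_2(X)\cdot H+\beta(X)+\sum_C\lambda_Cd_C=24,
\end{equation}
where $C$ ranges over the singular curves. If $X$ is Gorenstein, then $h^0(X,H)=\frac12H^3+3$, so $H^3$ is a positive even integer.
\end{thm}

\begin{proof}
The last formula and the equality $c_2(Y)\cdot f^*H+\beta(X)=24$ follow from \cite[(10.3)]{Reid87} and Kawamata--Viehweg vanishing. The equality $c_2(Y)\cdot f^*H-\hat c_2(X)\cdot H=\sum_C\lambda_Cd_C$ is proved in \cite[\S\,4.2]{JLL}.
\end{proof}

We will also use a local observation. A \emph{node} of a surface is a singularity of type $\mathsf A_1$.

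\begin{lem}\label{lem.node}
Let $S$ be a Cartier divisor on a $3$-fold $X$, and let $p$ be a node of $S$. Then at most one singular curve of $X$ passes through $p$.
\end{lem}

\begin{proof}
A local equation $t$ of $S$ presents $X$ as a deformation of the node. Hence $X$ is analytically isomorphic to $\{xy+z^2=a(t)\}$ near $p$, and $\Sing(X)$ is contained in the $t$-axis.
\end{proof}

\section{A Kawamata--Miyaoka type inequality}

We need a lower bound for the first term of \eqref{eq.24}. For $\mathbb Q$-factorial varieties of Picard number $1$ it is given in \cite{JLL}. Inequalities of this type are also known for arbitrary Picard number, see \cite{JZZ,Liu}, and we claim no novelty for Theorem~\ref{thm.KM}. We include a short proof of the form we use. Its outline is that of \cite{JLL}.

All slopes are taken with respect to $H^2$.

\subsection{Subsheaves of rank one}

\begin{prop}\label{prop.rankone}
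Let $X$ be a canonical Fano $3$-fold and let $\mathcal L\subset\mathcal T_X$ be a saturated subsheaf of rank $1$. Then $c_1(\mathcal L)\cdot H^2\leq\frac12H^3$.
\end{prop}

\begin{proof}
We may assume that $c_1(\mathcal L)\cdot H^2>0$. Choose $m$ with $mH$ very ample, and let $\Gamma$ be the intersection of two general members of $|mH|$. Then $X$ is smooth and the foliation $\mathcal L$ is regular along $\Gamma$, and $\mathcal L|_\Gamma$ is ample. By the theorem of Bogomolov and McQuillan \cite{BM}, \cite[Theorem~1]{KST}, the general leaf of $\mathcal L$ is an open subset of a rational curve.

Take the family of leaves, resolve its base, and then resolve its total space. This gives a birational morphism $e\colon U\to X$ and a fibration $p\colon U\to T$, with $U$ and $T$ smooth and projective, whose general fiber $F\cong\mathbb P^1$ maps onto the closure of a leaf. Since the family of leaves is equidimensional, every divisor contracted to a point by $p$ is $e$-exceptional. We write $H$ also for its pullbacks. As $X$ is canonical,
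\[
\varphi\coloneqq H\cdot F\geq-K_U\cdot F=2.
\]

The class $R\coloneqq p_*(H^2)$ is nef by the projection formula. Since $H$ is nef and big, $H^2$ has positive intersection with every nonzero nef class on $U$. Hence $R\not\equiv0$, and $R^2=H^2\cdot p^*R>0$. The Hodge index theorem on a general member of $|mH|$ gives
\[
(R^2)^2=(H^2\cdot p^*R)^2\geq H^3\cdot\big(H\cdot(p^*R)^2\big)=\varphi\,H^3\,R^2,
\]
that is,
\begin{equation}\label{eq.R}
R^2\geq\varphi H^3.
\end{equation}

Regard $\Gamma$ as a curve on $U$, and let $G_0$ be the component of $\Gamma\times_TU$ dominating $\Gamma$. We use the graph construction of \cite{BM,KST}. The foliation induced by $\mathcal L$ on the fibers of $\Gamma\times U\to\Gamma$ is regular along the diagonal copy of $\Gamma$ and nowhere tangent to it. Its local leaves through this curve form a smooth analytic surface, in which $\Gamma$ has normal bundle $\mathcal L|_\Gamma$. This surface is a branch of $G_0$. Therefore the minimal resolution $G$ of the normalization of $G_0$ is ruled over $\Gamma$ with general fiber $F$, and has a section $\sigma$ with
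\[
\sigma^2=m^2c_1(\mathcal L)\cdot H^2,\qquad H\cdot\sigma=m^2H^3.
\]
The curve $p(\Gamma)$ passes through a general point of $T$. So the pushforward of $G$ to $U$ differs from $p^*p_*\Gamma$ only by divisors contracted to points by $p$, and these have zero intersection with $H^2$. Thus $(H|_G)^2=m^2R^2$.

Finally, $(H|_G-\varphi\sigma)\cdot F=0$, so $(H|_G-\varphi\sigma)^2\leq0$ by the Hodge index theorem. After division by $m^2$ this reads
\[
R^2-2\varphi H^3+\varphi^2c_1(\mathcal L)\cdot H^2\leq0.
\]
Together with \eqref{eq.R}, we get $c_1(\mathcal L)\cdot H^2\leq H^3/\varphi\leq\frac12H^3$.
\end{proof}

\subsection{The inequality}

\begin{thm}\label{thm.KM}
For a canonical Fano $3$-fold $X$, we have $\hat c_2(X)\cdot H\geq\frac14H^3$.
\end{thm}

\begin{proof}
Let $\mu=\frac13H^3$, $\mu_{\max}$ and $\mu_{\min}$ be the slope, the maximal slope and the minimal slope of $\mathcal T_X$. On a $\mathbb Q$-factorial log canonical projective variety with nef anticanonical divisor, every torsion-free quotient of the tangent sheaf has nonnegative degree on every movable curve class \cite[Theorem~1.4]{Ou}. Applying this to a small $\mathbb Q$-factorialization of $X$, we see that $\mu_{\min}\geq0$, and that every subsheaf of $\mathcal T_X$ of rank $2$ has slope at most $\frac12H^3$. By Proposition~\ref{prop.rankone}, $\mu_{\max}\leq\frac12H^3$.

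Langer's inequality \cite[Theorem~5.1]{Lan}, in its orbifold form \cite[\S\,3.1]{JLL}, states that
\[
H^3\big(6\hat c_2(X)\cdot H-2H^3\big)+9(\mu_{\max}-\mu)(\mu-\mu_{\min})\geq0.
\]
The last term is at most $9\cdot\frac16H^3\cdot\frac13H^3=\frac12(H^3)^2$. Hence $6\hat c_2(X)\cdot H\geq\frac32H^3$.
\end{proof}

\section{Degrees of singular curves and baskets}

\subsection{Counting curves of fractional degree}

We attach to each singular curve a divisor on the terminalization.

\begin{defn}
For a singular curve $C$ with ideal sheaf $\mathcal I_C$, put
\[
F_C\coloneqq\sum_{f(E)=C}\ord_E(\mathcal I_C)\,E,
\]
where $E$ ranges over prime divisors on $Y$. Let $n_C$ be the order of $2d_C$ in $\mathbb Q/\mathbb Z$. We call $C$ \emph{fractional} if $n_C>1$, and denote the number of fractional singular curves by $w(X)$.
\end{defn}

\begin{lem}\label{lem.gram}
For singular curves $C$ and $C'$,
\[
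K_Y\cdot F_C\cdot F_{C'}=\begin{cases}2d_C&\text{if }C=C';\\0&\text{if }C\neq C'.\end{cases}
\]
\end{lem}

\begin{proof}
Let $S\in|mH|$ be a general member of a very ample multiple. It meets each singular curve $C$ in $md_C$ points, at which it is a transversal slice, and no point lies on two singular curves. The surface $S'=f^*S$ is the minimal resolution of $S$. For a Du Val singularity, the maximal ideal cuts out the fundamental cycle on the minimal resolution, and this cycle has self-intersection $-2$. So $F_C|_{S'}$ is the sum of the fundamental cycles over the points of $S\cap C$. Hence $S'\cdot F_C^2=-2md_C$ and $S'\cdot F_C\cdot F_{C'}=0$ for $C\neq C'$. Since $S'\sim-mK_Y$, the lemma follows.
\end{proof}

\begin{lem}[{cf. \cite[\S\,4.1]{JLL}}]\label{lem.integer}
If $D$ is a Cartier divisor and $D'$ is a Weil divisor on $Y$, then $K_Y\cdot D\cdot D'\in\mathbb Z$.
\end{lem}

\begin{proof}
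By linearity we may take $D$ to be a general very ample divisor. It then misses the finite set $\Sing(Y)$, so $K_Y$ and $D'$ are Cartier along $D$.
\end{proof}

\begin{thm}\label{thm.count}
Let $X$ be a canonical Fano $3$-fold and let $\ell$ be a prime number. Then
\[
\#\{C\mid \ell\text{ divides }n_C\}\leq\#\{P\in\mathcal P\mid \ell\text{ divides }r_P\}.
\]
\end{thm}

\begin{proof}
Let $C_1,\dots,C_k$ be the singular curves with $\ell\mid n_{C_i}$, and let $\Lambda\cong\mathbb Z^k$ be the group of divisors generated by the $F_{C_i}$. Suppose that $D=\sum a_iF_{C_i}$ lies in the kernel of the homomorphism $\theta$ of \eqref{eq.theta}. Then $D$ is Cartier, and Lemmas~\ref{lem.gram} and~\ref{lem.integer} give
\[
2a_id_{C_i}=K_Y\cdot D\cdot F_{C_i}\in\mathbb Z.
\]
Thus $n_{C_i}\mid a_i$ for all $i$, and so $D\in\ell\Lambda$. It follows that $\theta(\Lambda)$ surjects onto $\Lambda/\ell\Lambda\cong(\mathbb Z/\ell)^k$. The $\ell$-rank of a finite abelian group does not increase on passing to subgroups or quotients. Hence $k$ is at most the $\ell$-rank of $\bigoplus_P\mathbb Z/r_P$, which is the right-hand side.
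\end{proof}

\subsection{The contribution of the basket}

Fractional curves may contribute very little to \eqref{eq.24}. The next statement shows that the basket makes up for this, with room to spare.

\begin{cor}\label{cor.surplus}
If $X$ is not Gorenstein, then
\[
\beta(X)+\sum_{C\ \mathrm{fractional}}\lambda_Cd_C\geq\frac32\big(w(X)+1\big).
\]
\end{cor}

\begin{proof}
Let $\omega(r)$ be the number of distinct prime factors of $r$. Summing Theorem~\ref{thm.count} over all primes gives $w(X)\leq\sum_P\omega(r_P)$. The number
\[
r-\frac1r-\frac32\omega(r)
\]
equals $0$, $\frac76$, $\frac94$, $\frac{33}{10}$, $\frac{17}6$ for $r=2,3,4,5,6$. For $r\geq7$ it exceeds $2$, because $\omega(r)\leq\log_2r$. So if some $r_P\geq4$, then \eqref{eq.beta} gives $\beta(X)>\frac32w(X)+2$, and we are done.

Otherwise $\mathcal P$ consists of $a$ points of index $2$ and $b$ points of index $3$, with $a+b\geq1$. Then $r_X\mid 6$, so $n_C=3$ for every fractional curve, and $w(X)\leq b$ by Theorem~\ref{thm.count}. If $a\geq1$, then
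\[
\beta(X)\geq\frac32+\frac83b\geq\frac32\big(w(X)+1\big).
\]
If $a=0$, then $r_X=3$ and $b\geq 1$. Each fractional curve has $\lambda_Cd_C\geq\frac12$, and
\[
\beta(X)+\sum_{C\ \mathrm{fractional}}\lambda_Cd_C-\frac32w(X)\geq\frac83b-w(X)\geq\frac53b>\frac32.\qedhere
\]
\end{proof}

\section{Upper bound for the number of singular curves}

We first prove the inequalities, and then determine the extremal varieties.

\begin{lem}\label{lem.gorenstein}
Let $X$ be a Gorenstein canonical Fano $3$-fold. Then $s(X)\leq15$. If $s(X)=15$, then every singular curve has type $\mathsf A_1$ and degree $1$.
\end{lem}

\begin{proof}
Since $H^3\geq2$, Theorems~\ref{thm.RR} and~\ref{thm.KM} give $\sum_C\lambda_Cd_C\leq\frac{47}2$. All $d_C$ are integers. By \eqref{eq.lambda}, a curve of type $\mathsf A_1$ and degree $1$ contributes $\frac32$, and any other curve contributes at least $\frac83$. Both $16\cdot\frac32$ and $14\cdot\frac32+\frac83$ exceed $\frac{47}2$.
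\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Write $s$, $h$, $w$ for $s(X)$, $h(X)$, $w(X)$. Among the $s-w$ singular curves which are not fractional, $h$ have degree $\frac12$ and the others have degree at least $1$. By \eqref{eq.24}, Theorem~\ref{thm.KM} and Corollary~\ref{cor.surplus},
\[
24>\frac32(w+1)+\frac34h+\frac32(s-w-h)=\frac32s-\frac34h+\frac32.
\]
This is the inequality $s<15+\frac h2$. As $h\leq s$, it implies $s\leq29$. The Gorenstein case of the last assertion is covered by Lemma~\ref{lem.gorenstein}.
\end{proof}

\begin{ex}\label{ex.three}
The three kinds of varieties in Theorem~\ref{thm.main} are Gorenstein canonical Fano $3$-folds with $s(X)=15$.

In (1) and (2), let $\pi\colon X\to Z$ be the double cover and let $B$ be its branch divisor. Then $-K_X=\pi^*\mathcal O_Z(1)$ is Cartier and ample. So $X$ is canonical if and only if it is klt, that is, if and only if $(Z,\frac12B)$ is klt \cite[Proposition~5.20]{KM}. The singular curves of $X$ correspond bijectively to those of $B$.

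(1) For an arrangement of planes, $(\mathbb P^3,\frac12B)$ is klt exactly when every line lies on fewer than $4$ planes and every point on fewer than $6$. The six planes meet in $\binom62=15$ distinct lines.

(2) The blow-up of the vertex of $Q$ is a log resolution of $(Q,B)$. Its exceptional divisor has log discrepancy $2$ over $Q$, and $B$ has multiplicity $3$ along it. As $2-\frac32>0$, the pair $(Q,\frac12B)$ is klt. Planes of different families meet in $9$ lines, planes of the same family meet only at the vertex, and the hyperplane section meets the planes in $6$ further lines.

(3) The Igusa quartic is singular along $15$ lines, and it is the quotient of $\mathbb P^3$ by the Heisenberg action of $(\mathbb Z/2)^4$ (see \cite{Muk}). It is therefore Gorenstein and klt, hence canonical.
\end{ex}

\begin{prop}\label{prop.degree}
Let $X$ be a Gorenstein canonical Fano $3$-fold with $s(X)=15$. Then $|H|$ is base point free, a general $S\in|H|$ is a K3 surface whose singularities are exactly $15$ nodes, and $H^3\in\{2,4\}$.
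\end{prop}

\begin{proof}
A general $S\in|H|$ is a K3 surface with Du Val singularities \cite{Reid83}. Let $\widetilde S$ be its minimal resolution. Since $H^1(X,\mathcal O_X)=0$, the base locus of $|H|$ is that of $|H|_S|$.

Suppose that this base locus is nonempty. By \cite{SD}, the pullback of $H$ to $\widetilde S$ is $gE+\Sigma$, where $g\geq2$, $|E|$ is an elliptic pencil, and the section $\Sigma$ is the fixed part. A curve other than $\Sigma$ which is contracted in $S$ is a fiber component disjoint from $\Sigma$. So $S$ has at most one singular point in $\Bs|H|$, and it is a node. Every singular curve of $X$ meets the ample Cartier divisor $S$, and does so in singular points of $S$. A general $S$ contains no intersection point of two singular curves outside $\Bs|H|$. By Lemma~\ref{lem.node}, $S$ has at least $14$ singular points outside $\Bs|H|$. In a fiber of $|E|$, the components disjoint from $\Sigma$ form a connected curve. Hence there are at least $14$ reducible fibers, and $\widetilde S$ has Euler number at least $28$. This is impossible.

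So $|H|$ is base point free. By Lemma~\ref{lem.gorenstein} and Bertini's theorem, $S$ meets each singular curve transversally at one general point, and is smooth elsewhere. Thus $S$ has exactly $15$ nodes.

We now use Nikulin's argument on even sets of nodes \cite{Nik}. The classes of the $15$ exceptional curves define a map $\mathbb F_2^{15}\to H^2(\widetilde S,\mathbb F_2)$, whose kernel is $H^1(S_{\reg},\mathbb F_2)$. Its image is totally isotropic for a nondegenerate form on a space of dimension $22$, so the kernel has dimension at least $15-11=4$. The morphism defined by $|H|$ is finite, so $\pi_1(S_{\reg})\cong\pi_1(X_{\reg})$ by the Lefschetz theorem for quasi-finite maps from smooth varieties \cite[Part~II, \S\,1.2]{GM}. Hence $X$ has a connected quasi-\'etale cover $X'$ of degree $16$. This is a Gorenstein canonical Fano $3$-fold of degree $16H^3$. The degree of such a $3$-fold is at most $72$ \cite[Theorem~1.5]{Pro05}. Therefore $H^3\in\{2,4\}$.
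\end{proof}

\begin{lem}\label{lem.igusa}
Let $X\subset\mathbb P^4$ be a quartic with canonical singularities and $s(X)=15$. Then $X$ is projectively equivalent to the Igusa quartic.
\end{lem}

\begin{proof}
Choose coordinates $x_0,\dots,x_3,t$ such that $S=X\cap\{t=0\}$ is general. Let $f_4(x)$ be its equation and $p_1,\dots,p_{15}$ its nodes. On the minimal resolution $\widetilde S$, let $N$ be the sum of the exceptional curves. The partial derivatives of $f_4$ show that $3H-N$ is base point free, and $(3H-N)^2=36-30=6$. By vanishing and Riemann--Roch, the space $W$ of cubic forms vanishing at all $p_i$ has dimension $5$. It contains the $4$-dimensional space $J$ spanned by the partial derivatives. Since $(2H-N)\cdot(3H-N)=-6<0$, no nonzero form of degree at most $2$ vanishes at all $p_i$.

Call a quartic form
\[
\Phi=f_4+tf_3+t^2f_2+t^3f_1+t^4f_0,\qquad \deg f_j=j,
\]
\emph{admissible} if each $p_i$ lies on a curve along which $\{\Phi=0\}$ is singular. In an affine chart around $p_i$, the function $\Phi(\cdot,t)$ has a unique critical point near $p_i$ for small $t$. If $\Phi$ is admissible, the critical value is identically zero. Suppose that $\Phi$ and $\Phi'$ are admissible and that $\Phi-\Phi'=t^jg+O(t^{j+1})$ with $j\geq1$ and $g\neq0$. Their critical values differ by $t^jg(p_i)+O(t^{j+1})$, so $g$ vanishes at all $p_i$. As $\deg g=4-j$, this forces $j=1$ and $g\in W$. The form $f_4$ is itself admissible. Hence an admissible form is determined by its coefficient $f_3$, and $f_3\in W$.

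A substitution $x\mapsto x+tv$ adds an arbitrary element of $J$ to $f_3$, and rescaling $t$ rescales $f_3$. Since $\dim W/J=1$, all admissible quartics which are not cones over $S$ are projectively equivalent. The cone over $S$ is not canonical.

The quartic $X$ is admissible. By \cite{Avi}, every quartic surface whose singularities are exactly $15$ nodes is a hyperplane section of the Igusa quartic. Write $S$ in this way. The $15$ singular lines of the Igusa quartic meet $S$ in nodes, and these are distinct by Lemma~\ref{lem.node}. So the Igusa quartic is admissible too. Both quartics are canonical, so they are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
If $r_X$ is odd, then no curve has degree $\frac12$. So $h(X)=0$ in all cases. If $X$ is not Gorenstein, then $s(X)\leq14$ by Theorem~\ref{thm.general}. If $X$ is Gorenstein, then $s(X)\leq15$ by Lemma~\ref{lem.gorenstein}. In view of Example~\ref{ex.three}, it remains to show that a Gorenstein $X$ with $s(X)=15$ is in the list.

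Let $S\in|H|$ be general, as in Proposition~\ref{prop.degree}. We will use the fact that a connected nodal curve of arithmetic genus $p_a$ with $c$ components has at most $p_a+c-1$ nodes.

\begin{case}
Suppose that $H^3=2$. Then $|H|$ presents $X$ as a double cover of $\mathbb P^3$ branched along a sextic $B$. A general plane section of $B$ has arithmetic genus $10$, and its singularities are $15$ nodes. So it has $6$ components, no three of which meet in a point. By Bertini's theorem, $B$ is a union of six planes, no three containing a common line. They have no common point because $X$ is klt. This is (1).
\end{case}

From now on $H^3=4$. The intersection of two general members of $|H|$ is a smooth curve of genus $3$, on which $H$ restricts to the canonical divisor. Its canonical ring is a complete intersection of degrees $2$ and $4$ in variables of degrees $1,1,1,2$. Since $H^1(X,mH)=H^1(S,mH)=0$ for all $m$, the generators and relations lift, and $X$ is a complete intersection of degrees $2$ and $4$ in $\mathbb P(1,1,1,1,1,2)$. If the equation of degree $2$ involves the last variable, then $X$ is a quartic, and Lemma~\ref{lem.igusa} gives (3).

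Otherwise $X=\{q=0,\ y^2=b\}$ is a double cover of the integral quadric $Q=\{q=0\}\subset\mathbb P^4$, branched along the quartic section $B=Q\cap\{b=0\}$. Let $Q_S$ and $B_S$ be the hyperplane sections corresponding to $S$. The curve $B_S$ has arithmetic genus $9$.

\begin{case}
Suppose that $Q$ has rank $3$, so that $Q_S$ is a quadric cone. If $b$ vanishes at its vertex, then the point of $S$ above it either has embedding dimension $4$, or is a hypersurface singularity whose quadratic part has rank at most $2$. It is not a node, a contradiction. So $B_S$ misses the vertex, above which $S$ has two nodes. Then $B_S$ has $13$ nodes. But each component of $B_S$ is a Cartier divisor on $Q_S$, so there are at most $4$ components and at most $9+4-1=12$ nodes. This case does not occur.
\end{case}

\begin{case}
Suppose that $Q$ has rank at least $4$. Then $B_S\subset\mathbb P^1\times\mathbb P^1$ has bidegree $(4,4)$ and exactly $15$ nodes, so it has at least $7$ components. With $8$ components it would be a union of rulings with $16$ nodes. So it has $7$ components: three lines from each ruling and a conic. By Bertini's theorem, $B$ consists of six planes and a quadric surface. In particular $Q$ has rank $4$, three planes belong to each family, and the quadric surface is a hyperplane section of $Q$. If this section passed through the vertex, then $B$ would have multiplicity $4$ along the exceptional divisor of the blow-up of the vertex, and $(Q,\frac12B)$ would not be klt. So the section is smooth, and we obtain (2).
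\end{case}

This exhausts all possibilities.
\end{proof}

The bound persists in higher dimension for Fano varieties of large index.

\begin{cor}
Let $X$ be a canonical Fano variety of dimension $n\geq3$ with $-K_X\sim(n-2)A$, where $A$ is a base point free Cartier divisor. Then $\Sing(X)$ has at most $15$ irreducible components of codimension $2$. This is optimal for every $n$.
\end{cor}

\begin{proof}
The intersection of $n-3$ general members of $|A|$ is a Gorenstein canonical Fano $3$-fold, on which distinct components of codimension $2$ cut out distinct singular curves. The double cover of $\mathbb P^n$ branched along six general hyperplanes has $15$ such components.
\end{proof}

\begin{rem}
For a singular curve of degree $\frac12$, the number $K_Y\cdot F_C^2=1$ is an integer, so Theorem~\ref{thm.count} says nothing about it. By Theorem~\ref{thm.general}, the bound $s(X)\leq15$ still holds if there are at most two such curves. We do not know whether it holds for every canonical Fano $3$-fold.
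\end{rem}

\end{document}
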